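\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{{\cal O}}
\newcommand{\T}{{\cal T}}
\newcommand{\Mo}{M\ddot o}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newenvironment{proof}{\noindent{\em Proof }}{\hfill$\Box$\medskip}

\begin{document}

\title{A short proof of the structure theorem for 3-manifolds with 2-generated fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This article gives a short proof of the theorem of M.~Boileau and R.~Weidmann \cite{BW} on 3-manifolds with non-trivial JSJ-decomposition and fundamental group of rank two. The theorem says how such a manifold can fail to have Heegaard genus two.

Such failure does occur, both for Seifert manifolds \cite{BZ} and for graph manifolds with two pieces \cite{W}. The closed manifolds of genus two with non-trivial JSJ-decomposition were listed by T.~Kobayashi \cite{Ko1,Ko2}. Boileau and Weidmann showed that rank two allows at most three further families. C.~Millichap and W.~Worden \cite{MW} later removed the last of these by studying the canonical triangulations of 2-bridge link complements; see also \cite{SS}.

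We write $D$, $A$, $\Mo$, $S^2$, $P^2$ for the disk, annulus, M\"obius band, sphere and projective plane, and append the orders of cone points. The orientable $I$-bundle over the Klein bottle is called $Q$. The term 2-bridge link includes knots and the Hopf link.

\begin{Theorem}\label{main}
Let $M$ be a compact, orientable, irreducible 3-manifold with non-trivial JSJ-decomposition and fundamental group of rank $2$. Then at least one of the following is true.
\begin{enumerate}
\item $M$ has Heegaard genus $2$.
\item $M=S\cup_T H$, with $S$ Seifert fibered over $D(p,q)$ or $A(p)$ and $H$ hyperbolic. The group $\pi_1(H)$ has a generating pair with exactly one parabolic member, and this member is glued to the fibre of $S$.
\item $M=S_1\cup_T S_2$, with $S_1$ Seifert fibered over $\Mo$ or $\Mo(p)$ and $S_2$ Seifert fibered over $D(2,2l+1)$. The two fibres have intersection number one on $T$.
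\item $M=Q\cup H$, where $H$ is hyperbolic and has a finite irregular covering by the exterior of a hyperbolic 2-bridge link.
\end{enumerate}
Moreover, alternative 4 can be omitted.
\end{Theorem}

\begin{Remark}\rm
The list is that of \cite{BW}, and the last sentence is the improvement of \cite{MW}, for which Section~\ref{fourth} gives a one-paragraph proof. In alternative 1, one side of the splitting will be a handlebody, even if $M$ has boundary.
\end{Remark}

We deduce Theorem~\ref{main} from the following description. A {\em mark} on a surface is either a cone point, possibly of order $1$, or a hole. Holes will correspond to components of $\partial M$.

\begin{Theorem}\label{types}
A manifold $M$ as in Theorem~\ref{main} is of one of the following types. Here $S$ is a Seifert manifold with base $\B$ and regular fibre $f$.
\begin{enumerate}
\item[(a)] $M=S\cup_T X$, where $S$ and $X$ are the JSJ-pieces, $\B$ is $D(p,q)$ or $A(p)$, and $\pi_1(X)$ is generated by $f$ and one more element.
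\item[(b)] $M=S\cup X$, where $X$ is the exterior of a 2-bridge link $L$ and all meridians of $L$ are glued to fibres of $S$. If $L$ is a knot, $\B$ is a disk with three marks or a M\"obius band with two marks. Otherwise $\B$ is an annulus with two marks or a pair of disks with two marks each. Every component of $\B$ has a mark that is not a hole.
\item[(c)] $M$ is as in alternative 3 of Theorem~\ref{main}.
\item[(d)] $M$ is as in alternative 4 of Theorem~\ref{main}.
\end{enumerate}
\end{Theorem}

Like \cite{BW}, we start from the theorem of I.~Kapovich and R.~Weidmann \cite{KW} and are led to subgroups generated by two peripheral elements. From there we proceed differently, in three ways.
\begin{itemize}
\item One generator can essentially be taken to be a Seifert fibre, and killing it leaves a cyclic group. Hence $\B$ can be read off from the list of 2-orbifolds with cyclic group. This replaces most of the analysis of induced splittings.
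\item A piece $Q$ is treated as an edge that can be inverted. It then needs no separate theory of generating pairs.
\item All splittings of genus two come from one construction. Neither Kobayashi's classification nor its extension to manifolds with boundary is needed.
\end{itemize}

No result of \cite{BW} is used, but several ideas come from there. These are the statement of Lemma~\ref{root}, the extension of a covering over a Dehn filling in Lemma~\ref{two}, and the passage to orbifold quotients, which is used there for particular cases. The splittings of Section~\ref{genus} are Kobayashi's, and the 1-bridge knots that occur there are known from \cite{Mo,W}.

\section{Tools from trees and 2-orbifolds}

For an element $g\ne1$ of a torsion-free group acting on a tree, let $T_g$ be the set of points fixed by some non-trivial power of $g$. This is a subtree, and it is non-empty exactly when $g$ is {\em elliptic}, i.e.\ fixes a point. By ping-pong, two elliptic elements with $T_g\cap T_h=\emptyset$ generate a free group.

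\begin{Theorem}[\cite{KW}]\label{KW}
A torsion-free 2-generated group that is not free and acts without inversion on a simplicial tree has a generating pair $\{g,h\}$ with $T_g\cap T_h\ne\emptyset$ or $T_g\cap hT_g\ne\emptyset$.
\end{Theorem}

Inversions are harmless here, since one can subdivide the tree.

\begin{Lemma}\label{amalgam}
If subgroups $H_1\subset G_1$ and $H_2\subset G_2$ generate $G_1*_CG_2$ and satisfy $H_1\cap C=H_2\cap C$, then $H_1=G_1$ and $H_2=G_2$.
\end{Lemma}

\begin{proof}
Every element lies in $H_1\cap C$ or is an alternating product of elements of $H_1-C$ and $H_2-C$. Such a product is reduced, so it lies in $G_i$ only if it is a single letter from $H_i$.
\end{proof}

Our 2-orbifolds have no singularities other than cone points. The classification of 2-orbifolds shows that the compact connected ones with cyclic group are
\begin{equation}\label{list}
S^2(m,n),\quad D(m),\quad P^2(m),\quad A,\quad \Mo\qquad(m,n\ge1).
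\end{equation}
Only the first two have simply connected underlying surface. The only bad orbifolds are the $S^2(m,n)$ with $m\ne n$.

Given a boundary circle $c$ of $\B$, let $\B_k$ be the result of capping $c$ with $D(k)$. Thus $\pi_1(\B_k)=\pi_1(\B)/\nc{c^k}$.

\begin{Lemma}\label{cap}
Suppose that $\pi_1(\B)$ is infinite. Then $c$ has order $k$ in $\pi_1(\B_k)$. If $\pi_1(\B_k)$ is generated by the image of an element of finite order of $\pi_1(\B)$, then $k=1$ and $\B$ is $D(p,q)$ or $A(p)$, where $A(1)$ is allowed.
\end{Lemma}

\begin{proof}
As $\B\ne D(m)$, the orbifold $\B_k$ is good for $k\ge2$. This gives the first claim. Elements of finite order die in the underlying surface, so in the second claim $\B_k$ is $S^2(m,n)$ or $D(m)$. If $k\ge2$ this forces $\B=A$. But $\pi_1(A)$ is torsion-free and $\pi_1(A_k)\ne1$.
\end{proof}

\section{Lemmas on the pieces}

Throughout, $S$ is a Seifert manifold with boundary whose base $\B$ has infinite group, and $f\in\pi_1(S)$ is its regular fibre. An {\em exceptional fibre} is a generator of the preimage in $\pi_1(S)$ of a maximal non-trivial finite subgroup of $\pi_1(\B)$. A {\em fibre} is a regular or an exceptional one. Every element whose image in $\pi_1(\B)$ has finite order is a power of a fibre. For a given fibre $g$, let $\B^-$ be $\B$ with the cone point of $g$ erased, and put $\B^-=\B$ if $g$ is regular. Then $\pi_1(S)/\nc g=\pi_1(\B^-)$.

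We write $\pi_1(Q)=\langle s,t\mid sts^{-1}=t^{-1}\rangle$. The boundary subgroup is $\langle s^2,t\rangle$. The fibration of $Q$ over $\Mo$ has regular fibre $t$, and the fibration over $D(2,2)$ has regular fibre $s^2$.

\begin{Lemma}\label{root}
Let $S\cup_TY$ be glued along an incompressible torus. Suppose that its fundamental group is generated by a fibre $g$ of $S$ and an element $h\in\pi_1(Y)$. Then $\pi_1(Y)=\langle f,h\rangle$, and $\B$ is $D(p,q)$ or $A(p)$.
\end{Lemma}

\begin{proof}
Put $C=\pi_1(T)$ and $C'=C\cap\langle f,h\rangle$. We claim that $\langle g,C'\rangle\cap C=C'$. All these groups contain $f$, so we may check this in $\pi_1(\B)$. There $g$ becomes an element $x$ of finite order, $C$ becomes a boundary subgroup $\langle c\rangle$, and $C'$ becomes $\langle c^n\rangle$ with $n\ge0$.

The case $n=0$ is clear. Otherwise let $F=\langle x,c^n\rangle$ and write $F\cap\langle c\rangle=\langle c^{n/k}\rangle$. The covering of $\B$ with group $F$ has a compact core $\B'$ with $c^{n/k}$ as a boundary circle. The group $\pi_1(\B'_k)=F/\nc{c^n}$ is generated by $x$, so $k=1$ by Lemma~\ref{cap}. This proves the claim.

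Lemma~\ref{amalgam} now gives $\pi_1(Y)=\langle f,h\rangle$ and $\pi_1(S)=\langle g,C\rangle$. Hence $x$ generates $\pi_1(\B_1)$, and Lemma~\ref{cap} determines $\B$.
\end{proof}

We quote the known results on two parabolic generators. For (1) see \cite[Theorem~4.3]{Ad} and \cite[Theorem~1.1]{AOPSY}. For (2) see \cite[Proposition~4.2]{Kn}, restated in \cite[\S2]{ALSS}. For (3) see \cite{GLM,Sa}.

\begin{Theorem}\label{known}
\begin{enumerate}
\item[(1)] A torsion-free, non-free Kleinian group generated by two non-commuting parabolic elements is the group of a hyperbolic 2-bridge link. Every parabolic generating pair consists of meridians of this link.
\item[(2)] A non-free Fuchsian group generated by two non-commuting parabolic elements is the group of $D(2,q)$ with $q\ge3$ odd, or of $A(m)$ with $m\ge2$, the cusps being drawn as boundary circles. Each generator runs once around a boundary circle, and in $A(m)$ these two circles are different.
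\item[(3)] A non-trivial finite group acting freely on $\mathbb S^3$ preserves no hyperbolic 2-bridge knot.
\end{enumerate}
\end{Theorem}

In the next lemma $X$ is hyperbolic, or Seifert fibered over a hyperbolic base $\B_X$, or $Q$, or $T^2\times I$. Choose two different boundary planes of the universal covering of $X$, and primitive elements $u,u'$ of their respective stabilizers. We call $u,u'$ a {\em tight pair} if $U=\langle u,u'\rangle$ is not free and, in the case of a hyperbolic base, neither element is a fibre of $X$.

\begin{Lemma}\label{two}
Let $u,u'$ be a tight pair.
\begin{enumerate}
\item[(1)] Suppose that $u$ and $u'$ lie on different boundary tori of $X$, or have the same slope on one torus. Then $U$ is the normal closure of $\{u,u'\}$. The corresponding covering $\hat X$ is the exterior of a 2-bridge link $L$ with meridians $u,u'$. The group $K=\pi_1(X)/U$ is finite and acts freely on $\mathbb S^3$, preserving $L$.
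\item[(2)] If in (1) the link $L$ is a knot and $K\ne1$, then $X$ is Seifert fibered over $D(2,2l+1)$ and $u$ meets the fibre once.
\item[(3)] Suppose that $X$ has a hyperbolic base, and that $u,u'$ lie on one torus and meet the fibre $i$ and $j$ times, with $i\ne j$. Then $i+j\le5$ and $\B_X$ is some $D(2,n)$. If $i+j\ge4$, then $\B_X=D(2,3)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose first that $X$ has a hyperbolic base. The images of $u,u'$ in $\pi_1(\B_X)$ are non-commuting parabolic elements. They do not generate a free group, since $U$ is not free. By Theorem~\ref{known}(2) they generate the group of a finite covering $\hat\B$ of $\B_X$, equal to $D(2,q)$ or $A(m)$. This group has torsion and $U$ has none, so $U$ contains a non-trivial power of the fibre. Thus $\hat X$ is a compact Seifert manifold over $\hat\B$, in which $u$ and $u'$ meet the fibre once.

(1) In the case just considered, filling $\hat X$ along $u$ and $u'$ gives a simply connected Seifert manifold over $S^2(2,q)$ or $S^2(m)$. This is $\mathbb S^3$. The cores are regular fibres, and they form the torus link of type $(2,q)$ or $(2,2m)$. If $X$ is $Q$ or $T^2\times I$, then $U\cong\Z^2$ and $\hat X=T^2\times I$ is the exterior of the Hopf link with meridians $u,u'$. If $X$ is hyperbolic we use Theorem~\ref{known}(1).

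In all cases every boundary torus of $\hat X$ carries one of the meridians $u,u'$, and this maps homeomorphically to a simple curve on $\partial X$. Hence $\hat X\to X$ extends to an unbranched covering from $\mathbb S^3$ to the filling of $X$ along $u$ and $u'$. This is the universal covering, and (1) follows.

(2) By Theorem~\ref{known}(3), $X$ is not hyperbolic. So $\hat\B=D(2,q)$ with $q$ odd. If $d$ is the degree of $\hat\B\to\B_X$, then $d\,|\chi(\B_X)|=\frac12-\frac1q$. We have $|\chi(\B_X)|\ge\frac14$, except for $D(2,3)$, where $|\chi|=\frac16$. So $d\ge2$ would force $q=6$. Hence $d=1$.

(3) Since $i\ne j$, we have $\hat\B=A(m)$, and the degree is $i+j\ge3$. Therefore $(i+j)|\chi(\B_X)|=1-\frac1m<1$. The only hyperbolic bases with $|\chi|<\frac13$ are $D(2,3)$, $D(2,4)$ and $D(2,5)$, and the claim follows.
\end{proof}

In the next two lemmas $G=\pi_1(M)$ is generated by a fibre $g$ of $S$ and an element $h$. In particular $G/\nc g$ is cyclic.

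\begin{Lemma}\label{twotori}
Let $M=S\cup X$ be glued along two tori. Suppose that $X$ has a tight pair consisting of regular fibres of $S$, one on each torus. Then $M$ is of type (b).
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{two}(1). Exactly one boundary torus of $\hat X$ lies over each gluing torus, so both peripheral subgroups of $X$ map onto $K$. As the fibre dies, $K$ is cyclic, say of order $k$. Let $\B_{k,k}$ be $\B$ with both glued circles $c_1,c_2$ capped by $D(k)$. Then $G/\nc f$ arises from $\pi_1(\B_{k,k})$ by adding a stable letter that conjugates $c_1$ to a generator of $\langle c_2\rangle$. The group $G/\nc g$ arises in the same way from $\pi_1(\B^-_{k,k})$.

If $k\ge2$, then $\B^-_{k,k}$ is good. So $G/\nc g$ is an HNN-extension containing $\Z_k$, and is not cyclic. Hence $k=1$, $X=\hat X$ and $G/\nc f=\pi_1(\B_{1,1})*\Z$. The first factor is cyclic by Grushko's theorem, and it dies when $g$ is killed. By (\ref{list}), $\B_{1,1}$ is $S^2(m,n)$ or $D(m)$. So $\B$ is an annulus with two marks.
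\end{proof}

\begin{Lemma}\label{onetorus}
Let $S$ and $X$ be the JSJ-pieces of $M=S\cup_TX$. Suppose that, for some $b\in\pi_1(X)$, the pair $f,bfb^{-1}$ is tight and $h$ lies in $b\pi_1(S)$ or in $b\pi_1(S)b^{-1}$. Then $M$ is of type (a), (b) or (c).
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{two}(1); in particular $\partial X=T$. The image $Z$ of $C=\pi_1(T)$ in $K$ is cyclic, say of order $k$. Its index in $K$ is the number of components of $L$. If there are two components then $b\notin Z$, because the two meridians are not conjugate in $U$. We have
$$\bar G:=G/\nc f=\pi_1(\B_k)*_ZK,$$
and we keep the names of elements when passing to quotients.

If $K$ is cyclic, then some $bc$ with $c\in C$ generates $K$. The group $\langle f,bc\rangle$ contains $U$, so it equals $\pi_1(X)$. Hence:
\begin{quote}
$(*)$ \ if $K$ is cyclic and $\B$ is $D(p,q)$ or $A(p)$, then $M$ is of type (a).
\end{quote}

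\noindent{\bf 1. Case:} $L$ is a knot. Then $K=Z$, and $G/\nc g=\pi_1(\B^-_k)$. So $\B^-_k$ appears in (\ref{list}).

If $k=1$, then $X=\hat X$, and $\B^-$ is a disk with two marks or a M\"obius band with one mark. This is type (b). If $k\ge2$, then $\B^-$ is $D(m)$, $A$ or $\Mo$. The first two possibilities give type (a) by $(*)$. The third gives type (c) by Lemma~\ref{two}(2).

\medskip\noindent{\bf 2. Case:} $L$ has two components. We verify the hypotheses of $(*)$. The epimorphism $G\to K/Z=\Z_2$ kills $\pi_1(S)$, so it does not kill $h$. Thus $h=ba$ with $a\in\pi_1(S)$.

If $\B=D(p,q)$ and $k\le3$, then $|K|\le6$. Neither $\Z_2\oplus\Z_2$ nor the non-abelian group of order $6$ acts freely on $\mathbb S^3$ \cite{Mi}. So $K$ is cyclic and we are done.

In all other cases $\langle g\rangle$ meets every conjugate of $Z$ in $\pi_1(\B_k)$ trivially. Indeed, a non-trivial common element would be a rotation of the universal covering of $\B_k$ with fixed points over two different cone points. These fixed points would be antipodal on a sphere, so both cone points would have order $k$. Since $\B\ne D(k)$, this forces $\B_k=S^2(k,k,q)$ with $k\le3$, the case just treated.

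Suppose that $a\notin Z\langle g\rangle$ in $\pi_1(\B_k)$. In a reduced word in $g$ and $h=ba$, consecutive letters $b^{\pm1}$ are separated by $(ag^i)^{\pm1}$, or by $g^i$ or $ag^ia^{-1}$ with $g^i\ne1$. None of these lies in $Z$. By the normal form theorem, no reduced word involving $h$ represents an element of $\pi_1(\B_k)$. So $\pi_1(\B_k)=\langle g\rangle$, and this group contains $a$, a contradiction.

After multiplying $h$ by a power of $g$ we may therefore assume that $h\in K-Z$ in $\bar G$. The subgroup $\langle h^2\rangle$ of $Z$ is normal in $K$; let $j$ be its index in $Z$. Killing it turns $\bar G$ into
$$\pi_1(\B_j)*_{\Z_j}K/\langle h^2\rangle .$$
Here $h$ is an involution outside $\Z_j$, and it normalizes $E=\langle g\rangle\cap\Z_j$. Both $\langle g\rangle$ and $E\langle h\rangle$ meet $\Z_j$ in $E$. So Lemma~\ref{amalgam} gives $\pi_1(\B_j)=\langle g\rangle$. By Lemma~\ref{cap}, $\B$ is $D(p,q)$ or $A(p)$ and $j=1$. The last equality says that $K=\langle h\rangle$.
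\end{proof}

\section{The proof of Theorem \ref{types}}

The manifold $M$ is aspherical, and $G=\pi_1(M)$ is torsion-free and contains $\Z^2$. If $\chi(M)$ were negative, we would have $b_1(M)=2$ and $b_2(M)=0$. Two generators of $G$ would then generate freely, by Stallings' theorem \cite{St}. So $\partial M$ consists of tori. By Thurston's hyperbolization theorem every JSJ-piece is Seifert fibered or hyperbolic.

We first dispose of two degenerate decompositions.

If $M$ is a torus bundle with monodromy $\phi$, Nielsen moves give a generating pair $\{g,h\}$ with $g$ in the fibre group $\Z^2$. This group is then generated by the $\phi^i(g)$, hence by $g$ and $\phi(g)$ by the Cayley--Hamilton theorem. Cut $M$ into two copies of $T^2\times I$ and fibre one of them by $g$. The other is the exterior of the Hopf link, with meridians $g$ and $\phi(g)$. This is type (b).

If $M=Q\cup_TQ$, apply Grushko's theorem to $G/\pi_1(T)=\Z_2*\Z_2$. It gives a generating pair with one element in each copy of $\pi_1(Q)-\pi_1(T)$. These elements are powers of exceptional fibres over $D(2,2)$, so Lemma~\ref{root} gives type (a).

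From now on $M$ is neither of these.

\subsection{The tree}

In the Bass--Serre tree of the JSJ-decomposition, a vertex of type $Q$ has valence two. We regard it as the midpoint of a single edge, called a {\em Klein edge}. The other edges are {\em torus edges}. Let $\T$ be the resulting tree. Its vertices correspond to hyperbolic pieces and to Seifert pieces with hyperbolic base. We write $G_w$ for the stabilizer of a vertex and $G_e\cong\Z^2$ for the pointwise stabilizer of an edge. A Klein edge $e$ is inverted by the elements of $\pi_1(Q)-G_e$. We use four standard facts.

\begin{enumerate}
\item[(T1)] A non-trivial element fixing two edges at $w$ is a power of the regular fibre of a Seifert piece at $w$. That fibre fixes all edges at $w$.
\item[(T2)] If both ends of $e$ are Seifert, their regular fibres are independent in $G_e$. For a Klein edge they are $s^{2\alpha}t^{\beta}$ and $s^{2\alpha}t^{-\beta}$, where $\alpha\beta\ne0$ because neither fibration of $Q$ matches that of the adjacent piece.
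\item[(T3)] Suppose that $G=\langle g,h\rangle$ and that a segment $\sigma$ meets both $g\sigma$ and $h\sigma$. Then the translates of $\sigma$ cover $\T$. Indeed they form an invariant subtree, and the action is minimal.
\item[(T4)] If two elliptic elements generate $G$, then the JSJ-graph is a tree, and every orbit of Klein edges contains an edge inverted by one of the two. Otherwise, intersection with a non-separating torus, or with the Klein bottle in a piece $Q$, defines an epimorphism $G\to\Z_2$ killing both.
\end{enumerate}

Let $g\ne1$ be elliptic and suppose that $T_g$ is not a point. By (T1) and (T2), $T_g$ is either the star of a Seifert vertex $v$, on whose fibre subgroup some power of $g$ lands, or a single edge $e$, whose midpoint we call $v$. In both cases $g$ fixes the {\em centre} $v$.

Replacing $g$ by a root changes neither $T_g$ nor the property of belonging to a generating pair. So we always {\em normalize} $g$ as follows. For a star, $g$ is a fibre of the piece at $v$. For an edge, $g$ is either primitive in $G_e$, or an inversion that is an exceptional fibre of $Q$ over $D(2,2)$.

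Let $f=g^p$ be the least positive power that fixes $T_g$ pointwise, and call the extremal vertices of $T_g$ its {\em tips}. At a tip $w$ we have $\langle g\rangle\cap G_w=\langle f\rangle$. There $f$ is a primitive peripheral element and is not a fibre of the piece at $w$. If $p\ge2$, then $g$ is an exceptional fibre and fixes only $v$.

\begin{Lemma}\label{tight}
Let $G=\langle g,h\rangle$ with $g$ normalized. Let either $g'=h$, also normalized, or $g'=hgh^{-1}$, where no $hg^i$ is elliptic. Suppose that $T_g\cap T_{g'}$ is a single vertex $w$ that is a tip of both. Then the corresponding powers $f,f'$ form a tight pair in the piece at $w$.
\end{Lemma}

\begin{proof}
Let $e\subset T_g$ and $e'\subset T_{g'}$ be the edges at $w$. If $f$ commuted with $f'$, it would preserve $T_{g'}$ and so fix $e'$, which is not in $T_g$. Hence, if $U=\langle f,f'\rangle$ is free, then $f,f'$ is a basis. We assume this and show that $G$ is free, which is absurd.

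The free group $\Phi$ on the symbols $g,h$ splits as a graph of groups with two edges, whose groups are $\langle f\rangle$ and $\langle f'\rangle$. One vertex group is the free group on $f,f'$. The others are $\langle g\rangle$ and $\langle h\rangle$ in the first case. In the second case there is only one other, $\langle g\rangle$, and $h$ is the stable letter. Map the Bass--Serre tree of $\Phi$ equivariantly to $\T$ by sending these vertices to $w$ and to the centres, and edges to segments. We check that this map is locally injective.

Edge groups of $\T$ are abelian. Thus $U\cap G_e=\langle f\rangle$ and $U\cap G_{e'}=\langle f'\rangle$. Also no $x\in U$ takes $e$ to $e'$, since $xfx^{-1}$ does not commute with $f'$. This is local injectivity over $w$.

At the centre of $T_g$, the edges go to the segments ending at the tips $g^iw$ and, in the second case, also $g^ih^{-1}w$, for $0\le i<p$. These tips are distinct, because $\langle g\rangle\cap G_y=\langle f\rangle$ for each tip $y$ and, in the second case, no $hg^i$ fixes $w$. In the first case the centre of $T_h$ is treated in the same way.

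A locally injective map of trees is injective. So the kernel of $\Phi\to G$ fixes every vertex of the Bass--Serre tree of $\Phi$. It therefore lies in $\langle g\rangle$, and is trivial.
\end{proof}

\subsection{The group is generated by two elliptic elements}

Let $g,h$ be such generators, normalized unless their trees are points. They have no common fixed point, but $T_g\cap T_h\ne\emptyset$ because $G$ is not free.

\medskip\noindent{\bf 1. Case:} One generator, say $h$, fixes a point $y$ of $T_g$.

Then $g$ does not fix $T_g$ pointwise, so it is an exceptional fibre of the piece $S$ at its centre $v$. We may take $y$ to be a tip, or the midpoint of an edge inverted by $h$. By (T4), $[v,y]$ is not a whole Klein edge. So it is an edge of the JSJ-tree. By (T3) and (T4), $M=S\cup_TX$ has two pieces and $h\in\pi_1(X)$. Lemma~\ref{root} gives type (a).

\medskip\noindent{\bf 2. Case:} Neither generator fixes a point of the tree of the other.

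Then both are exceptional fibres, of pieces $S,S'$ at centres $v,v'$. Every edge of $T_g$ contains $v\notin T_h$, and likewise for $T_h$. So $T_g\cap T_h$ is a single common tip $w$. By Lemma~\ref{tight}, $f,f'$ is a tight pair in the piece $X$ at $w$. By (T3), the translates of $[v,w]\cup[w,v']$ cover $\T$. There are three possibilities.

(i) The two segments are edges of the JSJ-tree in the same orbit. Then $M=S\cup_TX$ and $v'=bv$ with $b\in G_w$. So $h\in b\pi_1(S)b^{-1}$, and Lemma~\ref{onetorus} applies.

(ii) They are edges of the JSJ-tree in different orbits. Then $M=S\cup X\cup S'$. Lemma~\ref{root} gives $\pi_1(X\cup S')=\langle f,h\rangle$. Applied once more, to $S'\cup X$, it gives $\pi_1(X)=\langle f,f'\rangle$. It also shows that both bases are disks with two marks. By Lemma~\ref{two}(1), $M$ is of type (b).

(iii) One segment, say $[v,w]$, is a whole Klein edge. Then $g$ is not an inversion, so by (T4) $h$ inverts an edge of the same orbit. Thus $M=Q\cup X$, and $X=S$ is Seifert fibered. Write its fibre as $s^{2\alpha}t^\beta$. The slopes of $f$ and $f'$ are $s^{2\alpha}t^{-\beta}$ and $s^2$, so they meet this fibre $2|\alpha\beta|$ and $|\beta|$ times. By Lemma~\ref{two}(3), $|\beta|=1$ and $X$ has base $D(2,n)$. Since $\pi_1(Q)$ is then generated by $s^{2\alpha}t^\beta$ and $s$, the manifold is of type (a).

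\subsection{The group is not generated by two elliptic elements}\label{rest}

Theorem~\ref{KW} gives a generating pair $\{g,h\}$ with $T_g\cap hT_g\ne\emptyset$. As $h$ is not elliptic, $T_g$ is not a point. We normalize $g$, call its centre $v$, and put $f'=hfh^{-1}$. By assumption no $hg^i$ is elliptic.

\medskip\noindent{\bf 1. Case:} $T_g$ is a star. Let $S$ be the piece at $v$. The distance from $v$ to $hv$ is $1$ or $2$, and the translates of $[v,hv]$ cover $\T$.

If the distance is $1$, then $f$ and $f'$ are independent in the group of the edge $[v,hv]$ by (T2). For a torus edge, let $X$ be a collar of the non-separating torus and apply Lemma~\ref{twotori}. For a Klein edge we have $h\in s\pi_1(S)$, and Lemma~\ref{onetorus} applies with $X=Q$ and $b=s$.

If the distance is $2$, let $w$ be the middle vertex and $X$ its piece. The pair $f,f'$ is tight by Lemma~\ref{tight}. The homomorphism $x\mapsto d(v,xv)\bmod2$ kills $g$ and $h$, so $w$ is not in the orbit of $v$. Hence both edges are torus edges and $M=S\cup X$. If the edges lie in different orbits, apply Lemma~\ref{twotori}. Otherwise $hv=bv$ with $b\in G_w$, and Lemma~\ref{onetorus} applies.

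\medskip\noindent{\bf 2. Case:} $T_g$ is an edge $e$. Then $e\cap he$ is a vertex $w$, and the other end of $e$ is $h^{-1}w$. The element $g$ is not an inversion, since otherwise $hg$ would fix $w$. So $g=f$, and $g,hgh^{-1}$ is a tight pair in the piece $X$ at $w$ by Lemma~\ref{tight}. By (T3) there is only one orbit of edges.

If $e$ is a torus edge, the torus is non-separating, and the two elements of the pair lie on its two sides. Let $S$ be a collar of the torus, fibered by $g$, and apply Lemma~\ref{twotori}.

If $e$ is a Klein edge, then $M=Q\cup X$ and $b=hs$ fixes $w$. Write
$$g=s^{2m}t^n,\qquad \bar g=s^{2m}t^{-n},\qquad\hbox{so that}\qquad hgh^{-1}=b\bar gb^{-1}.$$
If $mn=0$, then $g$ is the regular fibre of a fibration of $Q$, and Lemma~\ref{onetorus} applies with $S=Q$. So assume that $mn\ne0$.

Suppose that $X$ is Seifert fibered, with fibre $s^{2\alpha}t^\beta$. The intersection numbers of $g$ and $\bar g$ with this fibre are $|m\beta\mp n\alpha|$. They are positive and distinct, and their sum is $2\max(|m\beta|,|n\alpha|)$. Lemma~\ref{two}(3) gives $\{|m\beta|,|n\alpha|\}=\{1,2\}$ and $\B_X=D(2,3)$. If $|\beta|=1$, we have type (a) as in (iii) above. Otherwise $|\alpha|=1$. Then the fibre $t$ of $Q$ over $\Mo$ meets the fibre of $X$ once, which is type (c).

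Suppose finally that $X$ is hyperbolic. By Theorem~\ref{known}(1), $U=\langle g,b\bar gb^{-1}\rangle$ defines a finite covering of $X$ by the exterior of a hyperbolic 2-bridge link, and $g$ is a meridian. If $U$ were normal, then $b^{-1}gb,\bar g$ would be another parabolic generating pair of $U$. So $\bar g$ would be a meridian too. This is impossible, as $g$ and $\bar g$ are independent in one peripheral subgroup. Hence $M$ is of type (d). This proves Theorem~\ref{types}.\hfill$\Box$

\section{Splittings of genus two}\label{genus}

Let $N=W_1\cup W_2$ be a Heegaard splitting of genus $\gamma\le1$, with $W_1$ a ball or a solid torus and $W_2$ a ball, a solid torus or $T^2\times I$. Let $L\subset N$ be a link that meets each $W_i$ in $2-\gamma$ trivial arcs, and let $X$ be its exterior. Glue a Seifert manifold $S$, possibly disconnected, to $X$ so that all meridians of $L$ become fibres. The glued boundary circles of $\B$ are then identified with the components of $L$. Colour them black along $L\cap W_1$ and white along $L\cap W_2$.

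\begin{Lemma}\label{bridge}
Suppose that disjoint arcs joining the points of $L\cap\partial W_1$ in pairs cut $\B$ into disks with at most one mark each. Suppose also that the colouring extends to these disks, with no hole in a black disk. Then $S\cup X$ has a Heegaard splitting of genus $2$, one side of which is a handlebody.
\end{Lemma}

\begin{proof}
Let $R_1$ and $R_2$ be the parts of $S$ over the black and the white disks. The components of $R_1$ are solid tori, and those of $R_2$ are solid tori or copies of $T^2\times I$.

Since the arcs of $L$ are trivial, $X\cap W_i$ is a boundary connected sum of a copy of $W_i$ with $2-\gamma$ solid tori. Each of these solid tori is glued to $R_i$ along a longitudinal annulus, which does not change $R_i$. So $(X\cap W_i)\cup R_i$ is obtained from $W_i\sqcup R_i$ by attaching 1-handles away from $\partial M$, and it is connected. It is a handlebody for $i=1$ and a compression body for $i=2$.

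The common boundary is $\partial W_1$ with $2(2-\gamma)$ disks removed and $2-\gamma$ annuli added. It has genus $2$.
\end{proof}

\noindent{\em Proof of Theorem~\ref{main}, except for its last sentence.} Manifolds of genus at most one have trivial JSJ-decomposition. So we need only consider types (a) and (b), and any splitting of genus two is minimal.

For type (b), take $N=\mathbb S^3$ with a bridge sphere of $L$. Cut a disk with three marks along two parallel arcs, and make the middle region black. Cut an annulus or a M\"obius band along two spanning arcs. Cut each disk of a pair along one arc. In each case we can put one mark in every region, with no hole in a black one, and Lemma~\ref{bridge} applies.

For type (a), let $\pi_1(X)=\langle f,b\rangle$. If $X$ is hyperbolic, then $b$ moves the fixed point of $f$, so the traces of the $bf^n$ tend to infinity. The pair $\{f,bf^n\}$ with $n$ large gives alternative 2.

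Let now $X$ be Seifert fibered; if $X=Q$, use the base $D(2,2)$. Let $N$ be the filling of $X$ along $f$, and let $L$ be the core. The group $\pi_1(N)$ is cyclic, and the fibration of $X$ extends to $N$. So the base of $N$ appears in (\ref{list}). It is not $A$ or $\Mo$, since $N$ is not $T^2\times I$ or $Q$. The base of $X$ is not $D(m)$, $A$ or $\Mo$, so $L$ is a regular fibre. We show that $L$ is a 1-bridge knot for a splitting of $N$ of genus one. Then Lemma~\ref{bridge} applies, with $\B$ cut along one arc that separates its two marks.

If the base of $N$ is $S^2(m,n)$ or $D(m)$, then $L$ lies on a vertical Heegaard torus. A small push makes it 1-bridge.

If the base is $P^2(m)$, let $V$ be a fibered neighbourhood of the fibre over the cone point. Then $N=Q\cup V$, and $L$ is isotopic to the curve $t$ on $\partial V$. The meridian of $V$ is not $s^2$, since $\pi_1(N)\ne\Z_2*\Z_2$. So the other fibration of $Q$ extends to $N$, with base $S^2(2,2,r)$, and $r=1$ because $\pi_1(N)$ is cyclic. Take the vertical Heegaard torus over a circle that separates the two cone points and bisects the disk under $V$. It cuts $\partial V$ into two boundary-parallel annuli. As $t$ meets the fibre $s^2$ once, $L$ crosses each annulus in one spanning arc. Both arcs are therefore trivial.\hfill$\Box$

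\section{The fourth alternative}\label{fourth}

Type (d) arose only at the end of Section~\ref{rest}. There $X$ was hyperbolic with one cusp, and $\langle g,b\bar gb^{-1}\rangle$ was not free, where $b\in\pi_1(X)-G_e$ and the slopes $g,\bar g$ had intersection number $2|mn|\ge2$. We show that this cannot happen. The argument combines the length estimate behind \cite{Ad} with a theorem of C.~Cao and R.~Meyerhoff \cite{CM}, used only here: the maximal cusp torus of an orientable one-cusped hyperbolic 3-manifold of finite volume has area at least $3.35$.

Lift the maximal cusp to the horoball of height $1$ about $\infty$, so that $g$ and $\bar g$ are translations by complex numbers $x$ and $y$. The parallelogram they span covers the cusp torus at least twice, so $|xy|\ge6.7$. Arrange that $b(\infty)=0$, and let $\kappa$ be the lower left entry of $b$. The image of the horoball under $b$ has diameter $|\kappa|^{-2}$, so $|\kappa|\ge1$. Now
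$$g=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad b\bar gb^{-1}=\begin{pmatrix}1&0\\-\kappa^2y&1\end{pmatrix},\qquad |\kappa^2xy|>4 .$$
After conjugation by a diagonal matrix, both off-diagonal entries have modulus greater than $2$. Ping-pong on the sets $|z|<1$ and $|z|>1$ shows that the two elements generate a free group. This contradiction completes the proof of Theorem~\ref{main}.\hfill$\Box$

\end{document}
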